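# Pseudo-likelihood memories retrieve unseen examples up to the optimal capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that networks trained by pseudo-likelihood develop attractors near examples they have never seen. We prove this for the random-features model, in which each example is a signed majority of $L$ out of $D$ hidden features on $N$ spins. With a small ridge penalty, no symmetrization and $O(D\log N)$ training examples, every possible example is retrieved, up to a small residual error, from a linear number of adversarial flips. The residual error rate is $\exp[-(\kappa+o(1))N/D]$, with $\kappa$ explicit, and no matrix of pairwise couplings has a better exponent. For $L=3$, almost all unseen examples are recovered exactly up to $D=N/(2\log N)$. This threshold is optimal, and the Hebb rule already fails at one quarter of it.

## I. Introduction

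A model that has learned a distribution should treat new samples as it treats its training set. For an associative memory (AM) [1] this requirement is concrete: a corrupted version of an unseen example should flow back to that example.

D'Amico, Bocchi, Del Bono, Rossi and Negri [2] found that maximizing the pseudo-likelihood [3] gives an AM with this property, even for asymmetric couplings. Their theory is a replica computation for uncorrelated training patterns. Their evidence for generalization, and for an advantage over the Hebb rule on structured data, is numerical. The same picture has since been observed in language diffusion models [4].

Other analyses address different settings. For the Hebb rule, the learning and generalization phases of the random-features model were computed by the replica method, assuming dense training codes [5, 6]. Gayrard [7] gives rigorous conditions for mixtures to be local minima, in networks built directly from the patterns being mixed. Murray et al. [8] bound the number of samples after which symmetric maximum-margin networks make unseen data fixed points, assuming that the whole dataset can be memorized. To our knowledge, there is no proof that pseudo-likelihood creates basins around unseen examples, and no sharp generalization capacity is known for it.

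We obtain three results for the random-features model studied in [2].

- Pseudo-likelihood creates a basin of linear radius around every example, seen or unseen, and around every hidden feature. This holds for $D$ up to a constant times $N$.
- Its error exponent is the best possible among all coupling matrices, including those designed with knowledge of the features. This gives a sharp capacity for exact generalization.
- The exponent of the Hebb rule is smaller by at least an explicit factor, which is 4 for $L=3$.

Section II defines the model and Section III describes the mechanism. Section IV contains the theorems and Section V discusses their scope. The longer proofs are in the appendices.

## II. General setting

*Random-features data.* Fix an odd $L\ge3$. The matrix $F\in\{\pm1\}^{N\times D}$ has independent uniform entries, columns $f_k$ (the features) and rows $\phi_j$. A *code* is a vector $c\in\{0,\pm1\}^D$ with exactly $L$ nonzero entries. We write $k\in c$ if $c_k\ne0$. The example with code $c$ is

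$$\xi_j(c)=\operatorname{sgn}(c\cdot\phi_j)=m\,c\cdot\phi_j+\eta_j(c),\qquad m=2^{1-L}\binom{L-1}{(L-1)/2}.\tag{1}$$

The remainder $\eta_j(c)$ is bounded, centered and orthogonal to every $\phi_{jk}$. Its variance is $\sigma^2=1-Lm^2$. We set

$$\kappa=\frac{m^2}{2\sigma^2}.$$

For $L=3$ we have $m=1/2$, $\sigma^2=1/4$ and $\kappa=1/2$.

*Training.* The learner sees only $\xi^\mu=\xi(c^\mu)$, $\mu=1,\dots,P$, for independent uniform codes $c^\mu$. Each row $J_i$ minimizes

$$\frac1P\sum_\mu\Big[\log2\cosh(J_i\cdot\xi^\mu)-\xi_i^\mu\,J_i\cdot\xi^\mu\Big]+\frac{\gamma N}{2D}\|J_i\|^2,\qquad J_{ii}=0.\tag{2}$$

The penalty selects a minimizer at fixed norm, which is how [2] models a finite training time. We do not symmetrize $J$.

*Retrieval.* The dynamics is $x^{(t+1)}=\operatorname{sgn}(Jx^{(t)})$, with ties broken arbitrarily. A *target* is any example $\xi(c)$ or feature $f_k$. For a target $z$ define

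$$\Delta_i(z)=z_i\,J_i\cdot z,\qquad n(z)=\#\{i:\Delta_i(z)\le1\}.$$

A spin is *unstable* if $\Delta_i\le0$. The error rate $\mathcal E(J)$ is the fraction of pairs $(i,c)$ for which spin $i$ of $\xi(c)$ is unstable. Hamming distance is written $d_H$.

*Scaling and conventions.* Put $r=D/N$ and $d=P/D$. We work in the range

$$A\log N\le D\le N/A,\qquad P\ge A\,D\log N,\tag{3}$$

where $A$ is a large constant and $N$ is sufficiently large. The proofs use a small accuracy parameter $\varepsilon$, chosen before $A$. Constants $C$, and those implied by $O(\cdot)$, may depend on $L$, $\gamma$ and the exponent $\theta$ in the theorems, but not on $\varepsilon$. Rates $\nu>0$ may also depend on $\varepsilon$. Both may change from line to line.

## III. Why pseudo-likelihood generalizes

Fix a site $i$ and write $b_k=\Delta_i(f_k)$. By (1),

$$\Delta_i(\xi(c))=\xi_i(c)\Big[m\sum_{k\in c}c_k\phi_{ik}b_k+J_i\cdot\eta(c)\Big].\tag{4}$$

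The argument has three steps.

- There are two sources of noise in (4): the fluctuations of the $b_k$ and the term $J_i\cdot\eta(c)$. For the Hebb rule their variances are in the ratio $Lm^2:\sigma^2$.
- Pseudo-likelihood removes the first source. Training examples that contain feature $k$ push $b_k$ towards a common value $b$ from both sides. No coupling matrix can remove the second source.
- Positive stabilities alone do not give a basin of linear radius, because a few flips could shift the fields of many spins at once. We exclude this by showing that all small blocks of $J$ have small operator norm.

*Technical discussion.* Let $\Sigma_n$ be a sum of $n$ independent uniform signs. Define $b>0$ and $\Psi$ by

$$\gamma b=m\,\mathbb E\big[|\Sigma_L|(1-\tanh(mb|\Sigma_L|))\big],\qquad \Psi(x)=mL\,\mathbb E\big[\operatorname{sgn}(1+\Sigma_{L-1})-\tanh(mx+mb\Sigma_{L-1})\big].\tag{5}$$

The first equation has a unique solution, and $b\to\infty$ as $\gamma\to0$. By symmetry, $\Psi(b)=\gamma b$.

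We use a cavity argument, in the spirit of [9]. Given $i$ and $c$, let $\tilde J\in\mathbb R^N$ minimize (2) after deleting all terms whose code shares a feature with $c$. This vector does not depend on the features $f_k$ with $k\in c$. Put $g_k=\phi_{ik}\,\tilde J\cdot f_k$.

**Proposition 1.** *Fix $\gamma,\varepsilon>0$ and take $A$ large. With probability at least $1-2N^{-L-3}$, for all $i$, $c$ and $k\in c$,*

$$b_k-\Psi(b_k)/\gamma=g_k+O(\varepsilon),\qquad J_i\cdot\eta(c)=\tilde J\cdot\eta(c)+O(\varepsilon),\tag{6}$$

*and $\tilde J=J'+J''$, where both vectors vanish at $i$ and*

$$\|J'\|^2=b^2r\,(1+O(\varepsilon)),\qquad\|J'\|_\infty=O(\varepsilon r),\qquad\|J''\|=O(\varepsilon\sqrt r).\tag{7}$$

*The same holds for the Hebb matrix $J^{\rm H}_{ij}=(Nd)^{-1}\sum_\mu\xi_i^\mu\xi_j^\mu$, $i\ne j$, with $\gamma=1$ and $\Psi\equiv b=Lm^2$.*

The proof is in Appendix B. For the Hebb rule, (6) passes the noise $g_k$ directly to $b_k$. For pseudo-likelihood the noise is suppressed, by the following lemma.

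**Lemma 1.** *Let $\tau\in(0,1)$ and $M>0$. If $\gamma$ is small enough, then $|x-\Psi(x)/\gamma|\le(M+1)b$ implies $|x-b|<\tau b$.*

*Proof.* Since $\mathbb P(\Sigma_{L-1}=0)=m$,

$$\frac{\Psi(x)}{mL}=m(1-\tanh mx)-\sum_{s\ge2}\mathbb P(\Sigma_{L-1}=s)\big[\tanh(mbs+mx)-\tanh(mbs-mx)\big].$$

Take $x=(1\pm\tau)b$ and let $b\to\infty$. The first term is of exact order $e^{-2mx}$, and the sum is of exact order $e^{-2m(2b-x)}$. By (5), $\gamma b\le2mLe^{-2mb}$. Hence $\Psi((1\pm\tau)b)/(\gamma b)\to\mp\infty$. The claim follows because $x-\Psi(x)/\gamma$ is increasing. ∎

The third step is the next proposition, proved in Appendix C.

**Proposition 2.** *For every $\gamma>0$ there is $\rho\in(0,m)$ with the following property. For every $\varepsilon>0$ and $A$ large, with probability $1-O(N^{-L-3})$:*

*(i) every submatrix of $J$ with at most $\rho N$ rows and $\rho N$ columns has operator norm at most $1/8$;*

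*(ii) for all $c$ and $k\in c$, the sum over $i$ of $g_k^2+(\tilde J\cdot\eta(c))^2$ is $O(\varepsilon^2N)$.*

## IV. Results

### A. Retrieval of unseen examples

**Theorem 1.** *Let $0<\theta<\kappa$. For every sufficiently small $\gamma>0$ there are $\rho,A>0$ such that, in the range (3), the minimizer of (2) has the following properties.*

*(a) With probability at least $1-N^{-L-2}$, every target $z$ has $n(z)\le\rho N/4$, and every initial state with $d_H(x^{(0)},z)\le\rho N$ satisfies*

$$d_H(x^{(t)},z)\le\tfrac43\,n(z)+4^{-t}\rho N\qquad\text{for all }t.$$

*(b) For every target, $\mathbb E\,n(z)\le Ne^{-\theta N/D}+N^{-L-1}$. In particular, $\mathbb E\,\mathcal E(J)\le e^{-\theta N/D}+N^{-L-2}$.*

*Proof.* Choose $0<\tau<1/(L+2)$ with $\kappa(1-(L+2)\tau)^2>\theta$, and let $M=\sqrt{3\kappa}$. Take $\gamma$ small enough that Lemma 1 applies and $m\tau b\ge2$. Suppose that

$$\max_{k\in c}|g_k|\le Mb,\qquad|\tilde J\cdot\eta(c)|\le mb\,(1-(L+1)\tau).\tag{8}$$

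For small $\varepsilon$, (6) and Lemma 1 give $|b_k-b|<\tau b$. Hence $\Delta_i(f_k)>1$ for $k\in c$, and (4) gives $\Delta_i(\xi(c))\ge m\tau b-O(\varepsilon)>1$.

Condition on the training codes, on $\phi_i$, and on the features outside $c$. This fixes $\tilde J$. Whenever a decomposition (7) exists, choose one as a function of $\tilde J$. Both quantities in (8) are then sums of independent centered terms. Apply Hoeffding's inequality to $g_k$, Bernstein's to $J'\cdot\eta$ at level $mb(1-(L+2)\tau)$, and Hoeffding's to $J''\cdot\eta$ at level $m\tau b$. The probability that (8) fails is at most

$$2Le^{-\kappa/r}+2\exp\Big[-\frac{\kappa(1-(L+2)\tau)^2}{(1+C\varepsilon)r}\Big]+2\exp\Big[-\frac1{C\varepsilon^2r}\Big].$$

This is at most $e^{-\theta/r}$ for small $\varepsilon$ and large $A$. Adding the exceptional probability in Proposition 1 proves (b).

By Proposition 2(ii), for every $c$ condition (8) fails at only $O(\varepsilon^2N)$ sites. Since $\rho$ does not depend on $\varepsilon$, we can ensure $n(z)\le\rho N/4$ for all targets.

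We finish with a contraction argument of the kind used for the Hebb rule in [10]. Let $d_H(x,z)=s\le\rho N$. Let $T$ be a set of at most $\rho N$ sites with $|J_i\cdot(x-z)|\ge1/2$. Proposition 2(i) gives $|T|/4\le4s/64$, so there are at most $s/4$ such sites in total. Therefore

$$z_i\,J_i\cdot x>1/2\quad\text{at all but }n(z)+s/4\text{ sites}.\tag{9}$$

The ball of radius $\rho N$ is thus invariant, and iterating (9) proves (a). ∎

### B. The Hebb rule

**Theorem 2.** *Let $\theta>m^2/2$. There is $A$ such that, if (3) holds and $D\ge\theta N/\log N$, then $\mathbb E\,\mathcal E(J^{\rm H})\ge e^{-\theta N/D}$.*

*Proof.* Now $b_k=b+g_k+O(\varepsilon)$, so (4) becomes

$$\Delta_i(\xi(c))=mb\,|c\cdot\phi_i|+\xi_i(c)\,\tilde J\cdot\xi(c)+O(\varepsilon).$$

Condition as in the previous proof. With probability at least $m/2$, we have $|c\cdot\phi_i|=1$ and a decomposition (7) exists. The $\xi_j(c)$, $j\ne i$, remain independent uniform signs.

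Fix a small $\tau$, then take $\varepsilon$ small and $A$ large. By Kolmogorov's lower bound (Appendix A), the event $\xi_i(c)J'\cdot\xi(c)\le-(1+2\tau)mb$ has probability at least $e^{-\theta'/r}$ for some $\theta'<\theta$. The event $|J''\cdot\xi(c)|>\tau mb$ has probability at most $2e^{-1/(C\varepsilon^2r)}$. Hence

$$\mathbb P(\Delta_i\le0)\ge\tfrac m4e^{-\theta'/r}-2N^{-L-3}.$$

Since $e^{-\theta/r}\ge1/N$, this exceeds $e^{-\theta/r}$ for large $A$. ∎

### C. Arbitrary couplings

**Theorem 3.** *Let $\theta>\kappa$. There is $A$ such that, if $\theta N/\log N\le D\le N/A$, then with probability tending to one over $F$, every real matrix $J$ with zero diagonal satisfies $\mathcal E(J)\ge e^{-\theta N/D}$.*

Here $J$ may depend on $F$ in any way. The proof is in Appendix D.

### D. Capacity and sample size

As for the exact storage of independent patterns [11], the threshold lies at the scale $N/\log N$.

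**Corollary.** *Let $D\log N/N\to\ell\in(0,\infty)$ and $P=\alpha N$. Take $\gamma$ small enough and then $\alpha$ large enough, both independent of $N$.*

1. *If $\ell<\kappa$, then with probability tending to one pseudo-likelihood recovers a fraction $1-o(1)$ of all examples exactly, from any $\rho N$ flips, within $\lceil\log_4N\rceil$ steps. If $\ell<\kappa/(L+1)$, it recovers all examples and features.*
2. *If $\ell>\kappa$, then with probability tending to one every zero-diagonal matrix has, on average, $N^{\Omega(1)}$ unstable spins per example.*
3. *For the Hebb rule, the expected number of unstable spins per example diverges as soon as $\ell>\sigma^2\kappa$.*

*Proof.* In the first case choose $\theta\in(\ell,\kappa)$, so that $\mathbb E\,n(z)\to0$, and apply Markov's inequality. If $\ell<\kappa/(L+1)$, choose $\theta>(L+1)\ell$ and take a union bound over the $O(D^L)$ targets. The other claims follow from Theorems 3 and 2 with $\theta<\ell$. ∎

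There are $2^L\binom DL\gg P$ examples, so almost all of those recovered are unseen.

The sample size in Theorem 1(a) has the optimal order whenever $D\ge N^{\Omega(1)}$. Suppose $P\le D\log D/(2L)$. The events that given features are unused in training are pairwise negatively correlated, and their expected number diverges. So with high probability some $f_k$ is unused, and the output of any learning rule is independent of it. For a code containing $k$, the other $L-1$ terms of $c\cdot\phi_i$ cancel with probability $m$. In that case $\xi_i(c)$ is a fair sign independent of its field. The expected fraction of unstable spins is therefore at least $m/2$, which rules out (a).

## V. Discussion

*Relation to the projection rule.* The projection rule [12] enforces $Jf_k\propto f_k$, but it must be given the vectors $f_k$. Proposition 1 and Lemma 1 show that pseudo-likelihood approximately enforces these conditions from the mixtures alone. This gives a quantitative reason for the advantage over the Hebb rule seen in [2].

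*Finite temperature.* The basins persist under parallel Gibbs sampling at low temperature, which addresses a question raised in [2]. At inverse temperature $\lambda$, a site satisfying (9) is updated wrongly with probability at most $e^{-\lambda}$. If $e^{-\lambda}\le\rho/4$, Hoeffding's inequality bounds the probability of leaving the ball of radius $\rho N$ in one step by $e^{-\rho^2N/8}$. Every example therefore traps the sampler for an exponentially long time.

*What remains open.* We treat the ridge minimizer, and not the trajectory of unpenalized gradient descent. The constants $\rho$ and $A$ are not optimized. For $D\propto N$ we need a load $P/N$ of order $\log N$, so we do not locate the phase boundary at fixed $P/N$ and $D/N$. When $n(z)>0$ we prove confinement near $z$, which does not exclude small cycles.

## Appendix A: Concentration and typical samples

*Tools.* For a function $f$ of independent uniform bits, let $\nabla_ef$ be its change when bit $e$ is flipped. Put $Vf=\sum_e(-\nabla_ef)_+^2$. We use four known results.

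- **Entropy inequality [13].** For $\lambda\ge0$, $\operatorname{Ent}(e^{\lambda f})\le\lambda^2\mathbb E[e^{\lambda f}Vf]$. If $Vf\le s$ everywhere, then $\mathbb P(f\ge\mathbb Ef+t)\le e^{-t^2/4s}$ and $\operatorname{Var}f\le s$.
- **Moment inequality [14].** For $q\ge2$, $\|(f-\mathbb Ef)_+\|_q\le2\sqrt q\,\|\sqrt{Vf}\|_q$.
- **Matrix Chernoff bound [15].** Consider a sum of independent positive semidefinite $N\times N$ matrices of norm at most $R$, whose mean has norm at most $s/6$. Its norm exceeds $s$ with probability at most $N2^{-s/R}$.
- **Kolmogorov's lower bound [16].** Consider a sum of independent centered variables bounded by $a$, with total variance 1. Given $\varepsilon>0$, it exceeds $t$ with probability at least $e^{-(1+\varepsilon)t^2/2}$, provided $t$ is large enough and $ta$ small enough in terms of $\varepsilon$.

**Lemma 2.** *Fix $s,\beta,t>0$. Suppose $f(F)\in[-1,1]$ and $Vf\le s/N$ outside an event of probability at most $e^{-\beta N}$. Then $\mathbb P(f\ge\mathbb Ef+t)\le e^{-\nu N}$, with $\nu=\nu(s,\beta,t)>0$.*

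*Proof.* We always have $Vf\le4N^2$ and $e^{\lambda f}\le e^{2\lambda}\mathbb Ee^{\lambda f}$. For $\lambda\le\beta N/4$ the entropy inequality therefore gives $\operatorname{Ent}(e^{\lambda f})\le(2s/N)\lambda^2\mathbb Ee^{\lambda f}$. Herbst's argument yields $\mathbb Ee^{\lambda(f-\mathbb Ef)}\le e^{2s\lambda^2/N}$. Take $\lambda=N\min(\beta/4,t/4s)$. ∎

*The nonlinear part of the examples.* Let $\chi_U$ be the entrywise product of the $f_k$ with $k\in U$. Define

$$\Gamma_q=D^{-q}\sum_{|U|=q}\chi_U\chi_U^{\top},\qquad\Gamma=\max_{2\le q\le L}\|\Gamma_q\|.$$

The vector $\eta(c)$ is a combination of the terms $\chi_U\prod_{l\in U}c_l$, with $U\subset\operatorname{supp}c$ and $|U|\ge3$. The coefficients are bounded and depend only on $|U|$. Let $\eta^k(c)$ collect the terms with $k\in U$. For a uniform code and any $y\in\mathbb R^N$,

$$\mathbb E_c\big[(y\cdot\eta(c))^2+(y\cdot\eta^k(c))^2\,\big|\,k\in c\big]\le C\Gamma\|y\|^2.\tag{A1}$$

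Indeed, averaging over signs removes the cross terms, and $U$ occurs with conditional probability at most $CD^{-|U\setminus k|}$. If $k\in U$, we absorb $f_k$ into $y$. Averaging (A1) over $k$ also gives $\mathbb E_c(y\cdot\eta(c))^2\le C\Gamma\|y\|^2$.

The diagonal entries of $\Gamma_q$ are at most 1. Expand the expected trace of the fourth power of its off-diagonal part. A walk on four distinct sites contributes at most $D^{-3q}$. Each of the other $O(N^3)$ walks contributes at most $CD^{-2q}$, by Hölder's inequality and hypercontractivity. Thus $\mathbb E\|\Gamma_q\|\le1+ND^{-3/2}+CN^{3/4}/D$.

Next write $\|\Gamma_q\|^{1/2}=D^{-q/2}\sum_{j,U}y_jz_U\chi_U(j)$ with optimal unit vectors $y,z$. Flipping $\phi_{jk}$ changes this sum by at most $2|y_j|(D^{-1}\sum_{U\ni k}z_U^2)^{1/2}$. So $V\|\Gamma_q\|^{1/2}\le4q/D$, and

$$\mathbb P\Big(\sqrt\Gamma\ge(1+ND^{-3/2}+CN^{3/4}/D)^{1/2}+t\Big)\le Le^{-Dt^2/16L}.\tag{A2}$$

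*Typical samples.* Let $\mathcal H$ be $\mathbb R^P$ with inner product $\langle u,v\rangle=d^{-1}\sum_\mu u_\mu v_\mu$. Let $\xi_j=(\xi_j^\mu)_\mu$ and $\eta_j=(\eta_j(c^\mu))_\mu$, so that $\|\xi_j\|^2=D$. Define

$$Xw=\frac1{\sqrt N}\sum_jw(j)\xi_j,\quad Yw=\frac1{\sqrt N}\sum_jw(j)\eta_j,\quad\Phi=\frac{F^\top}{\sqrt N},\quad(Bu)_\mu=c^\mu\cdot u.$$

Then $X=mB\Phi+Y$. Let $\partial k=\{\mu:k\in c^\mu\}$. Consider the following events.

- **(G1)** $|\partial k|\le2Ld$ and $|\partial k\cap\partial l|\le\varepsilon^2d$ for all $k\ne l$.
- **(G2)** $\|\Phi\Phi^*-I\|\le\varepsilon$ and $\|Y\|\le\varepsilon$.
- **(G3)** For all $i,k,s$, the number of $\mu\in\partial k$ with $c_k^\mu\phi_{ik}\sum_{l\ne k}c_l^\mu\phi_{il}=s$ is within $\varepsilon d$ of $Ld\,\mathbb P(\Sigma_{L-1}=s)$.
- **(G4)** $|\phi_i\cdot\phi_j|\le\varepsilon D$ for $i\ne j$, and $\|\Phi\eta(c)\|\le\varepsilon\sqrt N$ for all $c$.
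- **(G5)** $r\Gamma\le\varepsilon^2$.

Call the training codes *regular* if they satisfy (G1) and, conditionally on them, (G2) fails with probability at most $e^{-\nu N}$.

**Lemma 3.** *Given $\varepsilon$, take $A$ large. With probability at least $1-N^{-L-3}$, (G1)–(G5) hold and the codes are regular.*

*Proof.* Binomial tail bounds give (G1), (G3) and the first part of (G4), because $d,D\ge A\log N$. For a unit $y\in\mathbb R^D$, the terms of $\sum_j\eta_j(c)\,\phi_j\cdot y$ are independent, centered and subgaussian. A net of $5^D$ points and a union bound over $c$ give the rest of (G4).

The bound on $\Phi$ is the standard subgaussian covariance estimate [17], and (G5) follows from (A2). Each fails with probability at most $e^{-\nu N}$.

Given $F$, the matrix $Y^*Y=(Nd)^{-1}\sum_\mu\eta(c^\mu)\eta(c^\mu)^\top$ is a sum of independent terms of norm at most $C/d$. Its mean has norm at most $Cr\Gamma$. Apply (G5) with a smaller $\varepsilon$ and the matrix Chernoff bound. This gives $\|Y\|\le\varepsilon/2$ with probability at least $1-N^{-L-4}$.

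Hence, outside a set of codes of probability $O(N^{-L-4})$, the conditional median of $\|Y\|$ is at most $\varepsilon/2$. Flipping $\phi_{jk}$ changes $\eta_j$ only on $\partial k$, by bounded amounts. Evaluating at optimal unit vectors as above gives $V\|Y\|\le C/N$ under (G1). The entropy inequality then gives regularity. ∎

*Consequences.* Each $\mu$ lies in $L$ of the sets $\partial k$. So for vectors $y_k$ supported on $\partial k$,

$$\Big\|\sum_ky_k\Big\|^2\le L\sum_k\|y_k\|^2.\tag{A3}$$

Let $u^{(k)}$ be $u$ with coordinate $k$ set to zero. Under (G1), $\|B\|\le C$, and Cauchy–Schwarz gives

$$\|\mathbf1_{\partial k}Bu^{(k)}\|\le\sqrt L\,\varepsilon\|u\|.\tag{A4}$$

Let $\Pi_i$ set coordinate $i$ to zero, and put $X_i=X\Pi_i$. We may assume $\|X-X_i\|=\sqrt r\le\varepsilon$. Under (G1) and (G2), in operator norm,

$$X_i=mB\Phi+O(\varepsilon),\qquad X_i\Phi^*=mB+O(\varepsilon),\qquad X_iX_i^*=m^2BB^*+O(\varepsilon).\tag{A5}$$

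Put $w_i=\sqrt NJ_i$. Then $D$ times the loss (2) is $\gamma$-strongly convex in $w_i$. Its minimizer satisfies

$$\gamma w_i=X_i^*a_i,\qquad a_i=\xi_i-\tanh h_i,\qquad h_i=X_iw_i.\tag{A6}$$

In particular, $\|a_i\|\le2\sqrt D$ and $\|w_i\|\le C\sqrt D$.

## Appendix B: Computation of the stabilities

We prove Proposition 1. Assume (G1)–(G5), and drop the index $i$ from $w,a,h$.

*Global approximation.* Let $w^0=b\,\Pi_i\Phi^*\phi_i$. By (A5), $X_iw^0=mbB\phi_i+O(\varepsilon\sqrt D)$. By (G3),

$$mB^*\big[\xi_i-\tanh(mbB\phi_i)\big]=\Psi(b)\phi_i+O(\varepsilon\sqrt D).$$

Since $\Psi(b)=\gamma b$, the gradient $\gamma w^0-X_i^*(\xi_i-\tanh X_iw^0)$ is $O(\varepsilon\sqrt D)$. Strong convexity gives $\|w-w^0\|=O(\varepsilon\sqrt D)$.

*Removing the features of $c$.* Put $\partial c=\bigcup_{k\in c}\partial k$ and $\tilde w=\sqrt N\tilde J$. Then $\gamma\tilde w=X_i^*\tilde a$, where $\tilde a$ equals $\xi_i-\tanh X_i\tilde w$ outside $\partial c$ and vanishes on $\partial c$. Because $|\partial c|\le2L^2d$, the gradient of the full loss at $\tilde w$ is $O(1)$. Hence

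$$\|w-\tilde w\|+\|a-\tilde a\|\le C.\tag{B1}$$

This proves (7) with $J'=w^0/\sqrt N$, using (G2), (G4) and $D\to\infty$.

By (G4) and (A5), $\|X_i\eta(c)\|=O(\varepsilon\sqrt N)$. Therefore

$$(J_i-\tilde J)\cdot\eta(c)=\frac{\langle a-\tilde a,X_i\eta(c)\rangle}{\gamma\sqrt N}=O(\varepsilon),$$

which is the second part of (6).

*The equation for $b_k$.* Let $u=\Phi w$ and $\tilde u=\Phi\tilde w$, so that $b_k=\phi_{ik}u_k$ and $g_k=\phi_{ik}\tilde u_k$. By (A5) and (B1), $\gamma(u-\tilde u)=mB^*(a-\tilde a)+O(\varepsilon)$. For $k\in c$ the vector $\tilde a$ vanishes on $\partial k$, so

$$\gamma(b_k-g_k)=m\phi_{ik}(B^*a)_k+O(\varepsilon).\tag{B2}$$

Now restrict $h=mBu+Yw$ to $\partial k$. By (A4), (G2) and (B1), up to a vector of norm $O(\varepsilon)$,

$$h_\mu=mc_k^\mu u_k+mb\,c^\mu\cdot\phi_i^{(k)}+\omega_\mu,\qquad\omega_\mu=m\,c^\mu\cdot(\tilde u-b\phi_i)^{(k)}+\tilde J\cdot\eta(c^\mu).\tag{B3}$$

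To bound $\omega$, condition only on $F$, the set $\partial c$, and the codes outside $\partial c$. This fixes $\tilde w$. The remaining codes are independent and uniform among those sharing a feature with $c$. The bounds

$$|\partial c|\le2L^2d,\qquad r\Gamma\le\varepsilon^2,\qquad\|\tilde u-b\phi_i\|\le C\varepsilon\sqrt D,\qquad\|\tilde J\|\le C\sqrt r$$

depend only on the conditioned variables, and they follow from (G1)–(G5). When they hold, (A1) gives $\mathbb E[\omega_\mu^2\mid k\in c^\mu]\le C\varepsilon^2$. Hoeffding's inequality then gives

$$d^{-1}\sum_{\mu\in\partial k}\min(|\omega_\mu|,2)\le C\varepsilon,$$

except with probability $e^{-\nu d}$. For large $A$ we can take a union bound over $i,c,k$.

Insert (B3) into $a=\xi_i-\tanh h$. Since $\tanh$ is bounded and 1-Lipschitz, (G3) gives $m\phi_{ik}(B^*a)_k=\Psi(b_k)+O(\varepsilon)$. With (B2), this proves (6).

The Hebb matrix minimizes (2) with $\gamma=1$ and the $\log2\cosh$ term deleted. The same proof applies with $\tanh$ replaced by 0. ∎

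## Appendix C: Small blocks of the coupling matrix

We prove Proposition 2. In Steps 1–4 the accuracy is a constant $\varepsilon_0(L,\gamma)$, fixed in Step 2. We condition on regular codes. For a set $T$ of sites define

$$\mathbf a_Tu=\sum_{i\in T}u_ia_i,\qquad\mathbf w_Tu=\sum_{i\in T}u_iw_i,\qquad Z=1+\|\mathbf a_T\|/\sqrt N.$$

Steps 1 and 2 are deterministic, at any $F$ satisfying (G2). The vectors $X_i^*a_i$ and $X^*a_i$ differ only in coordinate $i$, by at most $2D/\sqrt N$. So (A6) gives $\|\mathbf w_T\|\le CZ\sqrt N$.

For vectors $v_{i,e}$ indexed by $i\in T$ and by bits $e=(j,k)$, write

$$[v]^2=\sup_{\|z\|=1}\sum_{i\in T}\Big\|\sum_ez_ev_{i,e}\Big\|^2.$$

Thus $[\nabla w]$ is the operator norm of the discrete Jacobian of the rows in $T$.

*Step 1: response to bit flips.* Flipping $e=(j,k)$ changes $\xi_j$ by a vector $y_e$ supported on $\partial k$, with entries bounded by 2. Primes denote values after the flip, and $\mathbf e_j$ is a coordinate vector. We have

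$$\nabla_eh_i=X_i\nabla_ew_i+N^{-1/2}w_i'(j)\,y_e,\qquad\nabla_ea_i=\mathbf1_{i=j}y_e-\Lambda\nabla_eh_i-R_{i,e}.\tag{C1}$$

Here $\Lambda$ is diagonal with entries in $[0,1]$, and we use two choices for it.

- In the *secant* form, $\Lambda$ contains the difference quotients of $\tanh$, and $R=0$.
- In the *tangent* form, $\Lambda=\operatorname{diag}(1-\tanh^2h_i)$ does not depend on $e$. Entrywise, $|R_{i,e}|\le\min(|\nabla_eh_i|,|\nabla_eh_i|^2)$.

In both forms, (A6) gives

$$(\gamma+X_i^*\Lambda X_i)\nabla_ew_i=X_i^*\Big[\mathbf1_{i=j}y_e-\frac{w_i'(j)}{\sqrt N}\Lambda y_e-R_{i,e}\Big]+\frac{\langle y_e,a_i'\rangle}{\sqrt N}\Pi_i\mathbf e_j.\tag{C2}$$

Use the secant form, together with $|\langle y_e,a_i'\rangle|\le C$ and $|w_i'(j)|\le|w_i(j)|+\|\nabla_ew_i\|$. This yields

$$\|\nabla_ew_i\|+\|\nabla_eh_i\|+\|\nabla_ea_i\|\le C\Big(\mathbf1_{i=j}+\frac{1+|w_i(j)|}{\sqrt N}\Big).\tag{C3}$$

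For each $e$, the squares of these bounds sum over $i\in T$ to at most $CZ^2$.

We now bound the source terms of (C2) in the norm $[\cdot]$. For a unit $z$, let $\bar y_j=\sum_kz_{jk}y_{jk}$. By (A3), $\sum_j\|\bar y_j\|^2\le C$, which handles $\mathbf1_{i=j}y_e$. Split $w'=w+\nabla_ew$ and $a'=a+\nabla_ea$. The unprimed parts contribute

$$\frac1N\sum_{i\in T}\Big\|\sum_jw_i(j)\bar y_j\Big\|^2+\frac1N\sum_{i\in T}\sum_j\langle\bar y_j,a_i\rangle^2\le\frac CN\big(\|\mathbf w_T\|^2+\|\mathbf a_T\|^2\big)\le CZ^2.$$

By (A3), the increments contribute at most

$$\frac CN\sum_{i\in T}\Big[\sum_k\Big(\sum_j|z_{jk}|\,\|\nabla_{jk}w_i\|\Big)^2+\sum_j\Big(\sum_k|z_{jk}|\,\|\nabla_{jk}a_i\|\Big)^2\Big]\le CZ^2.$$

The last inequality uses Cauchy–Schwarz and (C3). In the tangent form the operators in (C1) and (C2) do not depend on $e$. Therefore

$$[\nabla w]+[\nabla a]\le C(Z+[R]).\tag{C4}$$

*Step 2: the remainder.* Call an entry $(i,\mu)$ *local* for $e=(j,k)$ if $i=j$ and $\mu\in\partial k$. By (A3) and (C3), local entries contribute at most $C$ to $[R]$. Let $E_{i,e}$ be $\nabla_eh_i$ with its local entries set to zero. For each $i,\mu$,

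$$\Big(\sum_e|z_e|(E_{i,e}^\mu)^2\Big)^2\le\sum_e(E_{i,e}^\mu)^2\cdot\sum_ez_e^2(E_{i,e}^\mu)^2.$$

It follows that

$$[R]\le C+pq,\qquad p^2=\max_{i\in T,\mu}\sum_e(\nabla_eh_i^\mu)^2,\qquad q^2=\max_e\sum_{i\in T}\|E_{i,e}\|^2.\tag{C5}$$

First take $T=\{i\}$, so that $Z\le3$. The map $w\mapsto(X_iw)_\mu$ has norm at most 1, and $y_{jk}^\mu=0$ unless $k\in c^\mu$. So (C1) and (C3) give $p\le[\nabla w]+C$.

We claim that $q\le C\varepsilon_0$. For $j\ne i$ this follows from (C3) and $\|w_i\|\le C\sqrt D$. For $j=i$ the operator $X_i$ is unchanged, so $\gamma\nabla_eh_i=K\nabla_ea_i$ with $K=X_iX_i^*$. Let $Q$ be the restriction to the complement of $\partial k$. The secant form gives

$$(\gamma+QKQ\Lambda)E_{i,e}=QK(I-Q)\nabla_ea_i.$$

Coordinate $k$ of $B^*Qy$ vanishes for every $y$. Hence (A4) and (A5) show that the right side is $O(\varepsilon_0)$. Taking the inner product with $\Lambda E_{i,e}$ and using $K\succeq0$ gives $\|\Lambda E_{i,e}\|=O(\varepsilon_0)$. The equation then gives $\|E_{i,e}\|=O(\varepsilon_0)$, as claimed.

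For a single row, (C4) and (C5) now read $[\nabla w]\le C+C\varepsilon_0[\nabla w]$. Fix $\varepsilon_0\le1/16$ small enough to absorb the last term. Then $p\le C$ for every row, and hence for every $T$. For general $T$, (C3) gives $q\le CZ$. We conclude that

$$[\nabla w]+[\nabla a]\le CZ\qquad\text{on (G2), for every }T.\tag{C6}$$

*Step 3: bounding $Z$.* Evaluating $\|\mathbf a_T\|$ at optimal unit vectors, (C6) gives $VZ\le CZ^2/N$ on (G2). Let $\bar Z\ge1$ be a median of $Z$, and put $f=Z/(Z+\bar Z)$. Then $Vf\le VZ/Z^2$ and $\mathbb Ef\le3/4$. By Lemma 2,

$$\mathbb P(Z\ge7\bar Z)\le e^{-\nu N}.\tag{C7}$$

Replacing $\phi_i$ by $-\phi_i$ changes the sign of $a_i$ and leaves all other $a_{i'}$ unchanged. Hence $\mathbb E\|\mathbf a_Tu\|^2\le4D$ for every fixed unit $u$.

The function $f=\min\{1,\|\mathbf a_Tu\|/(\bar Z\sqrt N)\}$ therefore has mean at most $2\sqrt r\le1/8$. By (C6) and (C7), $Vf\le C/N$ outside an exponentially unlikely event. Lemma 2 gives $\mathbb P(f\ge1/4)\le e^{-\nu_1N}$, with $\nu_1$ independent of $T$.

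Suppose $|T|\le\rho_0N$, where $\rho_0=\min(1,\nu_1/4)$. A $1/2$-net of $5^{|T|}$ points shows that $Z\le1+\bar Z/2$ with probability tending to one. This forces $\bar Z\le2$. So $\mathbb P(Z\ge14)\le e^{-\nu N}$. Splitting the sites into a bounded number of such sets also gives, with exponentially high probability,

$$\|\mathbf a_{\{1,\dots,N\}}\|\le C\sqrt N.\tag{C8}$$

*Step 4: proof of (i).* Let $u,v$ be unit vectors with disjoint supports $T,S$, where $|T|\le\rho_0N$. Flipping $\phi_i$ for all $i\in T$ changes the sign of $u^\top Jv$. Its truncation $f$ to $[-1,1]$ therefore has mean zero. Moreover, $Vf\le[\nabla w]^2/N\le C/N$ outside an exponentially unlikely event. By Lemma 2,

$$\mathbb P(u^\top Jv\ge1/64)\le e^{-\nu_2N}.$$

The choices of $T,S$ of size at most $\rho N$, together with $1/4$-nets for $u,v$, number $e^{O(\rho\log(1/\rho))N}$. For small $\rho$, all blocks with disjoint $T,S$ thus have norm at most $1/32$, with exponentially high probability.

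Since $J$ has zero diagonal, $J=4\,\mathbb E_U[\mathbf1_UJ\mathbf1_{U^c}]$ for a uniformly random set $U$ of sites. Arbitrary blocks therefore have norm at most $1/8$.

*Step 5: proof of (ii).* Return to accuracy $\varepsilon$. From (A6) and (B2),

$$J_i\cdot\eta(c)=\frac{\langle a_i,X\eta(c)\rangle}{\gamma\sqrt N}+O(r),\qquad\phi_{ik}g_k=\frac{\langle a_i,(X\Phi^*-mB)\mathbf e_k\rangle}\gamma+O(\varepsilon).$$

The vectors $X\eta(c)/\sqrt N$ and $(X\Phi^*-mB)\mathbf e_k$ have norm $O(\varepsilon)$ and do not depend on $i$. Summing squares over $i$ and using (C8) and (6) proves (ii). ∎

## Appendix D: The bound for arbitrary couplings

We prove Theorem 3 for each row separately, with failure probability $o(1/N)$. Fix $\theta'\in(\kappa,\theta)$ and put $\delta=(1-\theta'/\theta)/10$. Then $e^{-\theta'/r}\ge N^{-1+10\delta}$. Choose $\varepsilon$ with $(1+\varepsilon)^4\kappa<\theta'$, and put $t=m(1+\varepsilon)^{3/2}/\sqrt r$.

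Fix $i$. Changing the signs of features permutes the examples and preserves $\Gamma$ and $\|\Phi\|$. So we may assume $\phi_i=(1,\dots,1)$. All vectors of couplings below vanish at $i$.

**Lemma 4.** *Fix a set $\mathcal C_0$ containing at least a constant fraction $p_0$ of all codes, and a unit vector $y$ with $\|y\|_\infty\le N^{-1/2+2\delta}$. For $A$ large in terms of $p_0$, with probability at least $1-\exp(-N^{1+\delta})$,*

$$\mathbb P_c\big(c\in\mathcal C_0,\ y\cdot\eta(c)\le-t-1\big)\ge e^{-\theta/r}.$$

*Proof.* Let $\beta=\log N$ and define

$$\psi(x)=\frac1{1+e^{\beta(x+t+2)}},\qquad f=\mathbb E_c\big[\mathbf1_{\mathcal C_0}\psi(y\cdot\eta(c))\big].$$

Since $t\|y\|_\infty\to0$, Kolmogorov's bound gives

$$\mathbb Ef\ge\frac{p_0}2\exp\Big[-\frac{(1+\varepsilon)(t+2)^2}{2\sigma^2}\Big]\ge e^{-\theta'/r}.$$

Let $f^{[k]}$ be the average defining $f$, conditioned on $k\in c$. Then $\sum_kf^{[k]}=Df$. We have $|\psi'|\le\beta\psi$, $|\psi''|\le\beta^2\psi$ and $\beta\|y\|_\infty\to0$. Taylor's formula gives

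$$\nabla_{jk}f=-\frac{2L}Dy_j\,\mathbb E_c\big[\mathbf1_{\mathcal C_0}\psi'\,\eta_j^k(c)\,\big|\,k\in c\big]+O\Big(\frac{\beta^2y_j^2f^{[k]}}D\Big).$$

By (A1) and duality, the squares of these conditional expectations sum over $j$ to at most $C\Gamma\beta^2f^{[k]}$. Therefore

$$\sum_e(\nabla_e\sqrt f)^2\le\frac1f\sum_e(\nabla_ef)^2\le\frac{C\beta^4(1+\Gamma)\|y\|_\infty^2}D.$$

Take $q=N^{1+\delta}$. By (A2), $\|\sqrt{1+\Gamma}\|_q\le C\sqrt{q/D}$. The moment inequality, applied to $\pm\sqrt f$, gives

$$\|\sqrt f-\mathbb E\sqrt f\|_q\le C\beta^2\|y\|_\infty\,q/D\le N^{-1/2+4\delta}.$$

On the other hand, $\sqrt{\mathbb Ef}\ge N^{-1/2+5\delta}$. Hence $\mathbb E\sqrt f=(1-o(1))\sqrt{\mathbb Ef}$. By Markov's inequality, $f\ge\mathbb Ef/2$ except with probability $e^{-q}$. Finally, $\psi(x)\le\mathbf1\{x\le-t-1\}+1/N$, and the claim follows for large $A$. ∎

*Making Lemma 4 uniform.* Let $S$ be a set of at most $N^{1-2\delta}$ sites, and condition on $\phi_j$ for $j\in S$. By Sauer's lemma, half-spaces cut out at most $e^{O(N\log N)}$ subsets of the points $(c,\xi(c)|_S)\in\mathbb R^{D+|S|}$.

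The admissible vectors $y$ that vanish on $S$ have a $1/N$-net of size $e^{O(N\log N)}$. Passing to the net changes $y\cdot\eta(c)$ by less than 1. For these $y$, the conditioning does not affect Lemma 4.

Let $\mathcal C_+$ be the set of codes with $\sum_kc_k=1$. It contains at least a fraction $m/2$ of all codes, and $\xi_i(c)=1$ on it. By a union bound, the conclusion of Lemma 4, with threshold $-t$, holds simultaneously for all $S$, all such $y$, and all half-space subsets of $\mathcal C_+$ of density at least $p_0$.

*Sparse vectors.* Let $G$ be a fixed bounded Lipschitz function. Consider vectors $v'$ with $\|v'\|\le1$ and at most $N^{1-2\delta}$ nonzero entries. Replacing one feature changes the average of $G(v'\cdot\xi(c))$ over $\mathcal C_+$ by at most $2L\|G\|_\infty/D$. These vectors have a $1/N$-net of size $e^{o(D)}$.

The bounded differences inequality therefore gives the following, except with probability $e^{-\nu D}$.

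**(S)** Uniformly in $v'$, the average of $G(v'\cdot\xi(c))$ over $\mathcal C_+$ is within any prescribed constant of $\mathbb E\,G(\sum_jv_j's_j)$, where the $s_j$ are independent uniform signs.

We use (S) for finitely many functions $G$. We also assume $\|\Phi\|^2\le1+\varepsilon$ and $r\Gamma\le1$, which fail with exponentially small probability.

*Proof of Theorem 3.* A zero row is unstable on every code, so let the row be a unit vector $v$. Write $v=v'+v''$, where $v'$ contains the entries larger than $N^{-1/2+\delta}$ in absolute value. Then $v'$ has at most $N^{1-2\delta}$ nonzero entries, and

$$v\cdot\xi(c)=W+U+v''\cdot\eta(c),\qquad W=v'\cdot\xi(c),\qquad U=m\,c\cdot F^\top v''.$$

Put $\zeta=m\|v''\|\sqrt{(1+\varepsilon)/r}$. On $\mathcal C_+$ each $c_k$ has mean $1/D$. So $U$ has mean at most $\zeta$ and mean square at most $L^2\zeta^2$. Let $\zeta_0$ be a small constant depending only on $L$.

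*Case $\zeta<\zeta_0$.* Here $\|v'\|\ge1/2$. The Paley–Zygmund inequality gives $\mathbb P(\sum_jv_j's_j\le-1/4)\ge3/32$. By (S), $W\le-1/8$ on at least a fraction $1/12$ of $\mathcal C_+$. By (A1) and $r\Gamma\le1$, the mean square of $U+v''\cdot\eta$ is at most $C\zeta_0^2$. For small $\zeta_0$, Chebyshev's inequality shows that spin $i$ is unstable on at least a fraction $1/24$ of $\mathcal C_+$. This suffices for large $A$.

*Case $\zeta\ge\zeta_0$.* Let $W_K$ be $W$ truncated to $[-K,K]$. By (S), it has mean at most $\varepsilon\zeta_0/2$ and mean square at most 2. It differs from $W$ on at most a fraction $2/(K-1)^2$ of $\mathcal C_+$.

Thus $U+W_K$ has mean at most $(1+\varepsilon/2)\zeta$ and variance at most $C\zeta^2$. By Cantelli's inequality, $U+W_K\le(1+\varepsilon)\zeta$ on a positive fraction of $\mathcal C_+$ that depends only on $L$ and $\varepsilon$. Taking $K$ large, the set

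$$\mathcal C_0=\{c\in\mathcal C_+:U+W\le(1+\varepsilon)\zeta\}$$

has density at least some $p_0(L,\varepsilon)>0$. It is a half-space subset of $\mathcal C_+$ for $S=\operatorname{supp}v'$.

Since $\|v''\|\ge\sqrt r/C$, the unit vector $y=v''/\|v''\|$ satisfies $\|y\|_\infty\le N^{-1/2+2\delta}$. It vanishes on $S$. Also $t\|v''\|=(1+\varepsilon)\zeta$, so spin $i$ is unstable for every $c\in\mathcal C_0$ with $y\cdot\eta(c)\le-t$. By the uniform form of Lemma 4, these codes make up at least a fraction $e^{-\theta/r}$ of all codes. A union bound over $i$ completes the proof. ∎
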